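\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\usepackage[colorlinks,linktocpage]{hyperref}
\hypersetup{citecolor=blue,linkcolor=blue}

\begin{document}
\title[Stellar subdivisions and the $g$-conjecture]{Stellar subdivisions and the $g$-conjecture: an elementary proof of Fan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E45, 13F55; Secondary 05E40, 13E10.}

\begin{abstract}
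Fan showed that a rational homology sphere satisfies the $g$-conjecture once it has been stellarly subdivided at the faces of a monomial basis near the middle degree. We prove this theorem, with the Lefschetz statement behind it, by making one substitution in an extremal monomial. The proof works in every characteristic. For the parameters that Fan constructs, it shows that the required linear form can be taken to be the sum of the new vertices.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\renewcommand{\thethm}{\arabic{thm}}
The subject of this note is a special case of the following statement, which goes back to McMullen \cite{Mc71}; its history up to 2014 is told in \cite{Sw14}.

\begin{conj}[$g$-conjecture]\label{conj:g}
Every rational homology sphere has an $M$-vector as its $g$-vector.
\end{conj}

Here is the terminology. If a $(d-1)$-dimensional simplicial complex $\Delta$ has $f_{i-1}$ faces with $i$ vertices, its \emph{$h$-numbers} are given by
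\[\sum_{i=0}^d h_it^{d-i}=\sum_{i=0}^d f_{i-1}(t-1)^{d-i},\]
and its \emph{$g$-vector} is $(1,h_1-h_0,\dots,h_{\lfloor d/2\rfloor}-h_{\lfloor d/2\rfloor-1})$. By Macaulay's theorem \cite[\S4.2]{BH98}, an \emph{$M$-vector} may be defined as an initial segment of the Hilbert function of a graded quotient of a polynomial ring over a field, with variables of degree one.

Stanley \cite{S80} settled the case of boundaries of simplicial polytopes with the hard Lefschetz theorem. Proofs of Conjecture \ref{conj:g} in general appear in the preprints of Adiprasito \cite{A18} and of Adiprasito, Papadakis and Petrotou \cite{APP21}. For homology spheres over a field of characteristic $2$ there is the anisotropy proof of Papadakis and Petrotou \cite{PP20}, streamlined in \cite{KX22,Ka25}. As is pointed out in \cite{KLS24}, the characteristic $2$ results do not reach all rational homology spheres.

Subdivided spheres have been studied by more direct methods. Stellar subdivisions are treated in \cite{BN10,BP20}, barycentric subdivisions in \cite{KN07,MY14}, and a wider class of subdivisions in \cite{AY20}. Fan \cite[Theorem 4.8 and Corollary 4.9]{F20} proved that, for an arbitrary rational homology sphere, it is enough to subdivide a suitable set of faces of one middle dimension. He attaches a space with a torus action to the sphere, and uses duality on this space to embed the low degrees of the reduced face ring into a direct sum over the stars of the new vertices. He then finds a weak Lefschetz element for each star and takes a generic combination of these elements. This suggests a question.

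\emph{Can one write the Lefschetz element down, and check it directly in the face ring?}

One can, as the following form of Fan's theorem shows. The notation is explained in \S\ref{sec:prelim}.

\begin{thm}\label{thm:intro}
Let $\Ff$ be an infinite field, $\Delta$ an $\Ff$-homology $(d-1)$-sphere, $\Theta$ an l.s.o.p.\ for $\Ff[\Delta]$, and $1\leqslant k\leqslant d-1$. Let $\sigma_1,\dots,\sigma_r$ be distinct $k$-dimensional faces whose monomials span $(\Ff[\Delta]/\Theta)_{k+1}$. Let $\Delta'$ be the result of stellar subdivision at $\sigma_1,\dots,\sigma_r$ in turn, with new vertices $v_1,\dots,v_r$, and let $\Theta'$ be an extension of $\Theta$ that is an l.s.o.p.\ at each stage. Then there is a linear form $\omega$ such that
\[\cdot\,\omega:(\Ff[\Delta']/\Theta')_{i-1}\to(\Ff[\Delta']/\Theta')_{i}\]
is injective for $1\leqslant i\leqslant\min\{k,d-k\}$. If $\Theta'$ is a standard extension, one may take $\omega=x_{v_1}+\dots+x_{v_r}$.

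If $k=\lfloor d/2\rfloor$ or $k=\lceil d/2\rceil$, the $g$-vector of $\Delta'$ is an $M$-vector. If $k=d/2$, then $\omega$ is a weak Lefschetz element.
\end{thm}

Fan's statement is the case where $\Ff=\Qq$, $\Theta$ is generic, the monomials form a basis, and $k\geqslant\lfloor d/2\rfloor$. For such $k$, his bound $\min\{d-k,\lfloor d/2\rfloor\}$ equals $\min\{k,d-k\}$.

The proof is in \S\ref{sec:main}. It shows that $\Ff[\Delta']/(\Theta',\omega)$ vanishes in high degrees, a fact that holds for every simplicial complex. The sphere hypothesis enters only at the end, through the Gorenstein property. We use no torus actions, no injection into stars, and no Lefschetz theorem for links. Fan's theorem on partial barycentric subdivisions \cite[Theorem 4.5]{F20} comes out as a special case (Corollary \ref{cor:bary}). His results on Buchsbaum complexes are a separate matter and are not discussed here.

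Three of the ingredients are borrowed. Bounding the cokernel of $\omega$ by splitting off the ideal of some well-behaved vertices is the idea of Swartz's cokernel lemma \cite[\S2]{Sw14}. That a face of large dimension has a link too small to matter is what drives \cite{BP20} and \cite[Lemma 4.1]{F20}. Our substitution is the classical one which shows that face monomials span; see \cite[Lemma III.2.4]{S96} and \cite[Lemma 3.10]{F20}. What we add is to treat $\omega$ as a $(d+1)$st parameter on the $d$-dimensional cone over the star of $\sigma_j$, and to apply that substitution to the new vertices in reverse order.

\section{Preliminaries}\label{sec:prelim}
\renewcommand{\thethm}{\thesection.\arabic{thm}}

\subsection{Notations and conventions}
Complexes are finite, and $\Ff$ is an infinite field. A complex is an \emph{$\Ff$-homology $(d-1)$-sphere} if its geometric realization has the same homology over $\Ff$, and the same local homology at every point, as $S^{d-1}$. For $\Ff=\Qq$ one speaks of a \emph{rational homology sphere}.

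The \emph{stellar subdivision} of $\Delta$ at a face $\sigma$ of positive dimension, with new vertex $v$, is the complex $\Delta(\sigma)$ described by the following two rules, in which $\rho$ is a set of vertices of $\Delta$:
\begin{align}
\rho\in\Delta(\sigma)&\iff \sigma\not\subseteq\rho\ \text{ and }\ \rho\in\Delta,\label{eq:old}\\
\rho\cup\{v\}\in\Delta(\sigma)&\iff \sigma\not\subseteq\rho\ \text{ and }\ \rho\cup\sigma\in\Delta.\label{eq:new}
\end{align}
It is homeomorphic to $\Delta$. In particular it has the same dimension, and it is an $\Ff$-homology sphere if $\Delta$ is one.

\subsection{Face rings and l.s.o.p.}
Take a variable $x_w$ for each vertex $w$, of degree $1$ (in \cite{F20} the degree is $2$). For a set $\tau$ of vertices put $\xx_\tau=\prod_{w\in\tau}x_w$. The \emph{support} $\supp m$ of a monomial $m$ is the set of vertices whose variables divide $m$. The \emph{face ring} of $\Delta$ is
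\[\Ff[\Delta]=\Ff[x_w:w\text{ a vertex of }\Delta]/(\xx_\tau:\tau\notin\Delta).\]

Let $\dim\Delta=d-1$. A sequence $\Theta=(\theta_1,\dots,\theta_d)$ of linear forms is a \emph{linear system of parameters} (l.s.o.p.) if the quotient $\Ff[\Delta]/\Theta$ is finite-dimensional. We encode $\Theta$ by the vectors $\lambda_w\in\Ff^d$, where $\lambda_w$ lists the coefficients of $x_w$ in $\theta_1,\dots,\theta_d$. A linear form is a \emph{weak Lefschetz element} for $\Ff[\Delta]/\Theta$ if multiplication by it, from any degree to the next, is injective or surjective.

We quote two textbook results.

\begin{prop}[{\cite[Lemma III.2.4]{S96}}]\label{prop:lsop}
$\Theta$ is an l.s.o.p.\ if and only if the vectors $\lambda_w$, $w\in\tau$, are linearly independent for each face $\tau$. In that case the monomials $\xx_\tau$, $\tau\in\Delta$, span $\Ff[\Delta]/\Theta$.
\end{prop}

\begin{thm}[see {\cite[Chapter II]{S96}} or {\cite[Chapter 5]{BH98}}]\label{thm:gor}
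Let $\Delta$ be an $\Ff$-homology $(d-1)$-sphere, $\Theta$ an l.s.o.p., and $A=\Ff[\Delta]/\Theta$. For $0\leqslant i\leqslant d$ we have $\dim A_i=h_i(\Delta)$, and the product $A_i\times A_{d-i}\to A_d\cong\Ff$ is a perfect pairing.
\end{thm}

\subsection{Parameters on an iterated subdivision}\label{subsec:setup}
The following data are fixed for the rest of the paper: a complex $\Delta$ of dimension $d-1$, an l.s.o.p.\ $\Theta$ for $\Ff[\Delta]$, an integer $1\leqslant k\leqslant d-1$, and faces $\sigma_1,\dots,\sigma_r$ of $\Delta$ of dimension at least $k$, none contained in a later one. Put
\[\Delta_0=\Delta,\qquad \Delta_j=\Delta_{j-1}(\sigma_j),\qquad \Delta'=\Delta_r,\]
and let $v_j$ be the vertex created at step $j$. This makes sense because $\sigma_j\in\Delta_{j-1}$ by \eqref{eq:old}.

\begin{Def}
An \emph{extension} $\Theta'$ of $\Theta$ is given by choosing further vectors $\lambda_{v_1},\dots,\lambda_{v_r}\in\Ff^d$. It is \emph{admissible} if it restricts to an l.s.o.p.\ on every $\Delta_j$. It is \emph{standard} if each $\lambda_{v_j}$ is a linear combination of the $\lambda_u$, $u\in\sigma_j$, with all coefficients nonzero.
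\end{Def}

Generic extensions are admissible by Proposition \ref{prop:lsop}. So are standard ones, by induction on $j$. Indeed, let $\rho\cup\{v_j\}$ be a new face of $\Delta_j$, with $v_j\notin\rho$. By \eqref{eq:new} the vectors indexed by $\rho\cup\sigma_j$ are independent and $\sigma_j\not\subseteq\rho$, so $\lambda_{v_j}$ lies outside the span of those indexed by $\rho$.

The extensions constructed in \cite[Remark 2.20]{F20} are the standard ones, and admissibility is the convention under which that paper works; see the proof of \cite[Lemma 3.13]{F20}. We fix an admissible $\Theta'$ and write
\[A=\Ff[\Delta]/\Theta,\qquad A'=\Ff[\Delta']/\Theta'.\]

\section{Weak Lefschetz elements for stellar subdivisions}\label{sec:main}

We first choose the linear form.

\begin{lem}\label{lem:omega}
There is a linear combination $\omega$ of $x_{v_1},\dots,x_{v_r}$ with the following property.
\begin{itemize}
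\item[$(*)$] If $\sigma_j\subseteq F\in\Delta_{j-1}$ and $u\in F\cup\{v_j\}$, then $x_u$ is congruent modulo $(\Theta',\omega)$ to a linear combination of the $x_w$ with $w\notin F\cup\{v_j\}$.
\end{itemize}
If $\Theta'$ is standard, then $\omega=x_{v_1}+\dots+x_{v_r}$ has this property.
\end{lem}

\begin{proof}
Let $c_w$ denote the coefficient of $x_w$ in $\omega$, so that $c_w=0$ for the vertices of $\Delta$. By row reduction, $(*)$ holds for the pair $(j,F)$ as soon as the vectors $(\lambda_w,c_w)\in\Ff^{d+1}$, $w\in F\cup\{v_j\}$, are independent. The $\lambda_w$ with $w\in F$ are independent, so this can fail only if
\[\lambda_{v_j}=\sum_{w\in F}a_w\lambda_w\qquad\text{and}\qquad c_{v_j}=\sum_{w\in F}a_wc_w\]
for some scalars $a_w$, which the first equation determines uniquely. Thus, once $c_{v_1},\dots,c_{v_{j-1}}$ are chosen, each $F$ excludes at most one value of $c_{v_j}$, and we choose the coefficients one after another. If $\Theta'$ is standard, then $a_w=0$ outside $\sigma_j$ while $c_w=0$ on $\sigma_j$, so the only excluded value is $0$.
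\end{proof}

Fix such an $\omega$ and put $B=A'/(\omega)$. The next proposition is the main step.

\begin{prop}\label{prop:key}
If $n\geqslant d-k+1$, then $x_{v_j}B_{n-1}=0$ for every $j$.
\end{prop}

\begin{proof}
Suppose not, and let $j$ be the largest index for which this fails. Among the monomials of degree $n$ that are divisible by $x_{v_j}$ and nonzero in $B$, choose $m$ so that the set
\[\tau=\supp m\setminus(\sigma_j\cup\{v_j\})\]
has as many elements as possible.

The support of $m$ is a face of $\Delta'$, and by the choice of $j$ it contains none of $v_{j+1},\dots,v_r$. So it is a face of $\Delta_j$ by \eqref{eq:old}, and then $F=\sigma_j\cup\tau$ is a face of $\Delta_{j-1}$ by \eqref{eq:new}. Hence
\[|\tau|\leqslant d-|\sigma_j|\leqslant d-k-1\leqslant n-2.\]
Therefore the monomial $m/(x_{v_j}\xx_\tau)$ is divisible by some variable $x_u$, and $u\in\supp m\subseteq F\cup\{v_j\}$. Substituting for this one factor by $(*)$, we express $m$ in $B$ as a linear combination of the monomials
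\[x_w\cdot m/x_u,\qquad w\notin F\cup\{v_j\}.\]
Each of these has degree $n$ and is divisible by $x_{v_j}\xx_\tau x_w$, so it is zero in $B$ by the maximality of $|\tau|$. Thus $m=0$ in $B$, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Assume that $A_{k+1}$ is spanned by the monomials $\xx_{\sigma_j}$ with $\dim\sigma_j=k$.
\begin{enumerate}[(a)]
\item The map $\cdot\,\omega:A'_{n-1}\to A'_n$ is surjective for $n\geqslant\max\{k+1,d-k+1\}$.
\item If $\Delta$ is an $\Ff$-homology sphere, the map $\cdot\,\omega:A'_{i-1}\to A'_i$ is injective for $1\leqslant i\leqslant\min\{k,d-k\}$.
\end{enumerate}
In particular, if $\Delta$ is an $\Ff$-homology sphere and $k=d/2$, then $\omega$ is a weak Lefschetz element for $A'$.
\end{thm}

\begin{proof}
(a) By \eqref{eq:old}, the faces of $\Delta'$ without a new vertex are the faces of $\Delta$ that contain no $\sigma_j$. Setting all $x_{v_j}$ equal to zero turns $\Theta'$ into $\Theta$ and $\omega$ into $0$. Hence
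\[B/(x_{v_1},\dots,x_{v_r})=A/(\xx_{\sigma_1},\dots,\xx_{\sigma_r}).\]
The right side vanishes in degree $k+1$ by assumption, and so in degree $n$. The left side equals $B_n$ in degree $n$, by Proposition \ref{prop:key}. Thus $B_n=0$.

(b) Part (a) applies with $n=d-i+1$. If $a\in A'_{i-1}$ and $a\omega=0$, then
\[aA'_{d-i+1}=a\omega A'_{d-i}=0,\]
and $a=0$ by Theorem \ref{thm:gor} for the homology sphere $\Delta'$.

When $k=d/2$, parts (a) and (b) together cover all degrees.
\end{proof}

\begin{cor}\label{cor:g}
In the situation of Theorem \ref{thm:main}(b), let $k=\lfloor d/2\rfloor$ or $k=\lceil d/2\rceil$. Then the $g$-vector of $\Delta'$ is an $M$-vector.
\end{cor}

\begin{proof}
In both cases $\min\{k,d-k\}=\lfloor d/2\rfloor$. Theorems \ref{thm:main}(b) and \ref{thm:gor} give $\dim B_i=h_i(\Delta')-h_{i-1}(\Delta')$ for $1\leqslant i\leqslant\lfloor d/2\rfloor$, and $B$ is a graded quotient of a polynomial ring.
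\end{proof}

Distinct faces of the same dimension never contain one another, so Lemma \ref{lem:omega}, Theorem \ref{thm:main} and Corollary \ref{cor:g} prove Theorem \ref{thm:intro}.

\begin{rem}
Proposition \ref{prop:key} refers to the link of $v_j$ only in $\Delta_j$, where it is a join with the boundary of $\sigma_j$. The proof of \cite[Theorem 4.8]{F20} uses this join structure in $\Delta'$, but later subdivisions can destroy it. For example, if $\sigma_1=\{1,2,3\}$ and $\sigma_2=\{1,2,4\}$ lie in a common face, the link of $v_1$ in $\Delta_2$ contains $v_2$ but not the edge $\{v_2,3\}$. On that route one must also follow the weak Lefschetz property through the later subdivisions, as is done in \cite[Corollary 4.3]{F20}. Taking $j$ maximal makes this unnecessary.
\end{rem}

For $1\leqslant l\leqslant d-1$, the \emph{partial barycentric subdivision} $\DD_l(\Delta)$ is obtained by subdividing all faces of $\Delta$ of dimension at least $d-l$, in order of decreasing dimension. We recover \cite[Theorem 4.5 and Corollary 4.7]{F20}.

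\begin{cor}\label{cor:bary}
Let $\Delta$ be an $\Ff$-homology $(d-1)$-sphere and $\Theta'$ a generic l.s.o.p.\ for $\Ff[\DD_l(\Delta)]$. There is a linear form $\omega$ such that
\[\cdot\,\omega:(\Ff[\DD_l(\Delta)]/\Theta')_{i-1}\to(\Ff[\DD_l(\Delta)]/\Theta')_{i}\]
is injective for $1\leqslant i\leqslant\min\{l,d-l\}$. If $l=d/2$, it is a weak Lefschetz element. If $l=\lfloor d/2\rfloor$ or $l=\lceil d/2\rceil$, the $g$-vector of $\DD_l(\Delta)$ is an $M$-vector.
\end{cor}

\begin{proof}
This is the setting of \S\ref{subsec:setup} with $k=d-l$, since a generic $\Theta'$ is an l.s.o.p.\ at every stage. All $k$-dimensional faces occur among the $\sigma_j$, and their monomials span $A_{k+1}$ by Proposition \ref{prop:lsop}. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:g}.
\end{proof}

\end{document}
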